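\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\half}{\tfrac12}
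\newcommand{\val}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\MALG}{MALG}
\renewcommand{\phi}{\varphi}

\title{Extremal decompositions in arbitrary affine theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Yaacov, Ibarlucía and Tsankov proved that the models of an affine theory are direct integrals of extremal models, provided that its type spaces are Choquet simplices. We treat arbitrary affine theories. We show that every model $M$ has a direct multiple $L^1(2^\kappa,M)$ which is a direct integral of extremal models, with an optimal bound on $\kappa$; in the separable case, $L^1([0,1],M)$ suffices. We give a necessary and sufficient measure-theoretic condition for $M$ itself to decompose, and deduce that large saturated models always do. Finally, we prove the converse of the theorem of Ben Yaacov, Ibarlucía and Tsankov: uniqueness of extremal decompositions forces the type spaces to be simplices, and so does existence, if the theory has no one-point models.
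\end{abstract}

\maketitle

\section*{Introduction}

Affine logic, due to Bagheri (see \cite{Bag}), is what remains of continuous logic when formulas can only be combined by affine functions. Its type spaces are compact convex sets, and a model is \emph{extremal} when all the types it realizes are extreme. Ergodic systems and finite von Neumann factors are the guiding examples. In this paper we determine to what extent the models of an arbitrary affine theory can be assembled from its extremal models.

\section*{Background and motivation}

Ben Yaacov, Ibarlucía and Tsankov \cite{BIT} attached to every model $M$ of an affine theory $T$, and to every boundary measure $\mu$ representing the type of $M$, an affine embedding
\begin{equation}\label{eq:star}\tag{$*$}
M\preceq^\aff M_\mu=\int^\oplus_\Omega M_\omega\,d\mu(\omega)
\end{equation}
into a direct integral of extremal models of $T$. Their extremal decomposition theorem \cite[Thms.~12.3, 12.16]{BIT} assumes that $T$ is \emph{simplicial}, meaning that its type spaces are Choquet simplices. It says that \eqref{eq:star} is then an equality, and that the resulting decomposition is unique. Ibarlucía \cite[Thm.~8.4]{Iba} recently extended the existence statement to affinely existentially closed models of face-preserving Robinson theories, again assuming that the relevant type spaces are simplices.

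This assumption is fragile. It is lost, for instance, when one names an event of measure $1/2$ in a probability algebra, and the resulting theory has a model with three atoms that does not decompose \cite[Ex.~25.2]{BIT}. Three questions are thus left open: what survives of the theorem in general, which individual models decompose, and whether any non-simplicial theory satisfies its conclusion. We answer all three.

\section*{Summary of the main results}

We work in the setting of \cite[\S2]{BIT}: signatures have one sort, and any size. We write $\fd(M)$ for the density character of $M$, and $\fd_T(\cL)$ for that of the language modulo $T$. An \emph{extremal decomposition} of $M$ is a presentation of $M$ as a direct integral of extremal models, in which the types of the fibres are distributed according to a boundary measure. The last requirement is automatic if the language is separable (Remark~\ref{r:law}).

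\subsection*{Decomposition without simplices}
Our main result is that every obstruction to extremal decomposition disappears in a direct multiple (see Theorem~\ref{t:main}).

\begin{theorem*}
Let $T$ be any affine theory, let $M\models T$, and let $\kappa\geq\fd(M)+\fd_T(\cL)$. Then $L^1(2^\kappa,M)$ is isomorphic to a direct integral of extremal models of $T$. In particular, if $M$ and the language are separable, this holds for $L^1([0,1],M)$.
\end{theorem*}

In fact, the two sides of \eqref{eq:star} become isomorphic over $M$ after taking this multiple, for every choice of $\mu$. Neither term in the bound on $\kappa$ can be lowered (Section~\ref{s:examples}).

\subsection*{Decomposable models}
To a structure $M$ with at least two points we associate a probability algebra $Z(M)$, its \emph{centre}, and a subalgebra $Z(t)$ that depends only on the affine theory $t$ of $M$. Theorem~\ref{t:frames} describes all the extremal decompositions of $M$, over an arbitrary theory $T$, in terms of this pair of algebras. For complete theories, the criterion reads as follows.

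\begin{theorem*}
Let $T$ be complete. A model $M\models T$ with at least two points has an extremal decomposition if and only if $Z(T)$ has an independent complement in $Z(M)$.
\end{theorem*}

\begin{cor*}
For any affine theory $T$, every affinely saturated model of density character greater than $\fd_T(\cL)$ is a direct integral of extremal models of $T$.
\end{cor*}

\subsection*{The converse of the decomposition theorem}
Each half of the theorem of \cite{BIT} characterizes simplicial theories, complete or not (see Section~\ref{s:converse}). A theory is \emph{non-degenerate} if it has no one-point models.

\begin{theorem*}
An affine theory is simplicial if and only if each of its models has at most one extremal decomposition. A non-degenerate affine theory is simplicial if and only if each of its models has at least one. If the language is separable, it suffices in both cases to consider separable models.
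\end{theorem*}

\subsection*{About the proofs}
We rescale the metric and shift the predicates, so as to map $T$ into an auxiliary theory of \emph{normalized} structures. We prove that this theory is simplicial, and apply \cite[Thm.~12.3]{BIT} to it in order to define the centre. The fibres obtained in this way need not correspond to models of $T$. They have to be regrouped, and this is done with Maharam's theorem on subalgebras of measure algebras \cite{Mah}.

The centre is modelled on the central decomposition theory of compact convex sets \cite[\S II.8]{Alf}. The refinement argument of Section~\ref{s:normal} is a model-theoretic relative of the commutation of $L$-projections in Banach spaces \cite{Cun} and of the refinement of $\ell^1$-products of metric spaces \cite{Tar}.

\section{Preliminaries about convex sets and measure algebras}

Subalgebras of probability algebras are closed, unless stated otherwise. We denote the measure by $m$, identify events with their indicator functions, and write $\bar z=1-z$ and $A|z=\{w\in A:w\leq z\}$. The space $2^\kappa$ carries the Bernoulli measure $\beta$, with measure algebra $B_\kappa$.

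\subsection{Cones and simplices}
For the following, see \cite{Alf,Phe} or \cite[\S1]{BIT}. Let $X$ be a compact convex set and $\cA(X)$ its space of continuous affine functions. We view $X$ as the base $\{p:p(1)=1\}$ of the cone $\tC$ of positive functionals on $\cA(X)$, and write $q\leq p$ if $p-q\in\tC$. Order intervals $[0,p]$ are compact.

For $f\in C(X)$, let $\hat f=\inf\{\phi\in\cA(X):\phi\geq f\}$. Then $\hat f=f$ at extreme points. By Mokobodzki's criterion, a Radon probability measure $\mu$ is a boundary measure (that is, maximal in the Choquet order) if and only if $\mu(\hat f)=\mu(f)$ for all $f\in C(X)$.

The set $X$ is a simplex if and only if $\tC$ has the \emph{refinement property}: if $p_1+p_2=q_1+q_2$, there are $r_{ij}\in\tC$ with $p_i=r_{i1}+r_{i2}$ and $q_j=r_{1j}+r_{2j}$. In that case, each $u\in X$ is the barycentre of a unique boundary measure $\mu_u$, and we set
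\[
Z(u)=\MALG(X,\mu_u),\qquad (f\cdot u)(\phi)=\int f\phi\,d\mu_u\quad\text{for }f\in L^\infty(Z(u)).
\]
Mokobodzki's criterion and uniqueness give the next fact.

\begin{fact}\label{f:RN}
If $X$ is a simplex, $f\mapsto f\cdot u$ is an order isomorphism from $L^\infty(Z(u))^+$ onto the set of elements of $\tC$ dominated by a multiple of $u$.
\end{fact}

\subsection{Resolutions}
Let $X$ be arbitrary again.

\begin{defn}
A \emph{resolution} in $X$ over a probability algebra $B$ is a finitely additive map $b\mapsto p_b$ from $B$ to $\tC$ with $p_b(1)=m(b)$. We call it a resolution \emph{of} the point $p_1$. It is \emph{rigid} if it is an extreme point of the convex set of all resolutions in $X$ over $B$.
\end{defn}

The formula $p_b(\phi)=\int_b\Theta\phi\,dm$ identifies resolutions with positive unital linear maps $\Theta\colon\cA(X)\to L^\infty(B)$. Such a map induces a continuous function from the spectrum of $L^\infty(B)$ to $X$. The image of $m$ is the \emph{law} of the resolution: it is the Radon measure on $X$ under which the functions $\phi\in\cA(X)$ have the same joint distributions as the $\Theta\phi$.

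The proof of the next lemma uses a classical perturbation from the theory of extreme positive operators; see \cite{Phe63}.

\begin{lemma}\label{l:rigid}
A resolution is rigid if and only if its law is a boundary measure.
\end{lemma}
\begin{proof}
Let $\Theta$ have law $\mu$. Suppose that $\mu$ is a boundary measure and that $\Theta=\half(\Theta^++\Theta^-)$, with laws $\mu^\pm$. Testing on finite maxima of affine functions shows that $\half(\mu^++\mu^-)$ dominates $\mu$ in the Choquet order, hence equals $\mu$. Integrating $\phi^2$ gives $\Theta^+\phi=\Theta^-\phi$.

Conversely, suppose that $\Theta$ is rigid, and fix $f_0\in C(X)$. The lattice $L^\infty(B)$ is order complete, and
\[
U(f)=\inf\{\Theta\phi:\phi\in\cA(X),\ \phi\geq f\}
\]
is sublinear on $C(X)$. By the Hahn--Banach--Kantorovich theorem, there is a linear map $\Lambda\leq U$ with $\Lambda f_0=Uf_0$. It is positive and extends $\Theta$. If $g\in C(X)$ and $\|g\|\leq\half$, the two maps
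\[
\phi\mapsto\Theta\phi\pm\bigl(\Lambda(g\phi)-\Lambda(g)\Theta\phi\bigr)
\]
are positive and unital. So $\Lambda(g\phi)=\Lambda(g)\Theta\phi$, by rigidity. It follows that $\int\Lambda f\,dm=\mu(f)$ when $f$ is a product of affine functions, and then for all $f$, by Stone--Weierstrass. Letting $F$ range over the finite sets of affine majorants of $f_0$, we get
\[
\mu(f_0)=\int Uf_0\,dm=\inf_F\int\min_{\phi\in F}\Theta\phi\,dm=\inf_F\mu(\min F)\geq\mu(\hat f_0).
\]
Thus $\mu$ is a boundary measure.
\end{proof}

\subsection{Homogeneous extensions}
Let $\kappa$ be infinite. An extension $A\subseteq A'$ of probability algebras is \emph{$\kappa$-homogeneous} if $\fd(A')\leq\kappa$, and no ideal $A'|z$ with $z\neq0$ is contained in a subalgebra generated by $A$ and fewer than $\kappa$ elements.

\begin{fact}[Maharam \cite{Mah}; see {\cite[\S333]{Fre}}]\label{f:Maharam}
Any two $\kappa$-homogeneous extensions of $A$ are isomorphic over $A$.
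\end{fact}

\begin{lemma}\label{l:homog}
If $\fd(A')\leq\kappa$ and $A'$ contains a copy of $B_\kappa$ independent of $A$, then $A\subseteq A'$ is $\kappa$-homogeneous.
\end{lemma}
\begin{proof}
Let $(r_i)_{i<\kappa}$ be the $\pm1$-valued coordinate functions of that copy. By the conditional Bessel inequality, $\sum_i\E[gr_i|A]^2\leq1$ for every $g\in A'$. Let $A''$ be generated by $A$ and a Boolean subalgebra $G$, not necessarily closed, with $|G|<\kappa$.

If $\kappa$ is uncountable, there is $i$ with $\E[gr_i|A]=0$ for all $g\in G$, so $\E[r_i|A'']=0$. If $\kappa=\aleph_0$, then $\E[r_i|A'']$ equals $\E[gr_i|A]/\E[g|A]$ on each atom $g$ of $G$, so it tends to $0$ almost everywhere. But if $A'|z\subseteq A''$, then $|\E[r_i|A'']|=1$ on $z$ for all $i$. Hence $z=0$.
\end{proof}

\section{Decompositions and their laws}

Formulas, types and theories are affine. Fix a theory $T$ in a signature $\cL$. We write $\tS_x(T)$ for its type spaces, $\tC_x(T)$ for their cones, and $p|_0\in\tC_0(T)$ for the restriction of $p$ to sentences. Points of $\tS_0(T)$ are identified with completions of $T$. For $M\models T$, we let $p_M\in\tS_M(T)$ be the type of the tuple of all elements of $M$. Elements of $\tC_M(T)$ are thus functionals on formulas with parameters from $M$.

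\begin{fact}[{\cite[3.6, 3.24, 3.33, 3.21, 5.11]{BIT}}]\label{f:basic}\leavevmode
\begin{enumerate}
\item\label{i:lift} Let $p\in\tS_{xy}(T)$ restrict to $q\in\tS_x(T)$. Every probability measure with barycentre $q$ is the marginal of one with barycentre $p$. Every expression of $q$ as a finite convex combination lifts to one of $p$.
\item\label{i:marg} Marginals of boundary measures on type spaces are boundary measures.
\item\label{i:TV} If $p_M=\lambda q+(1-\lambda)q'$ with $0<\lambda<1$, then $q$ and $q'$ are types of dense tuples in models of $T$.
\item\label{i:hull} If $T$ is complete and $M\models T$, then $\tS_x(T)$ is the closed convex hull of the types realized in $M$.
\item\label{i:exist} If $T$ is consistent, it has an extremal model of density character at most $\fd_T(\cL)$.
\end{enumerate}
\end{fact}

We refer to \cite[\S8]{BIT} for measurable fields and their direct integrals. A field $(M_\omega)$ comes with a \emph{pointwise enumeration} $e=(e_i)$, a family of sections that is dense in each fibre. A \emph{simple} section is one that agrees with some $e_i$ on each piece of a finite measurable partition. Every element of $M=\int_\Omega^\oplus M_\omega\,d\omega$ is an almost everywhere limit of simple sections. By \L o\'s's theorem \cite[Thm.~8.11]{BIT}, a tuple $a$ in $M$ gives a resolution of $\tp(a)$ over $\MALG(\Omega)$, namely $(\Theta\phi)(\omega)=\phi^{M_\omega}(a(\omega))$. We call its law the \emph{law of $a$}. The direct multiple $L^1(\Omega,M)$ is the integral of the constant field.

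\begin{fact}[{\cite[Prop.~10.2, Thm.~12.3 and its proof]{BIT}}]\label{f:Mmu}
Let $a$ be a dense tuple in $M\models T$, and let $\mu$ be a boundary measure with barycentre $\tp(a)$. Repeating entries, assume that $a$ has length at least $\fd_T(\cL)$. Then there is a measurable field of extremal models of $T$, over a space $\Omega$ with measure algebra $\MALG(\mu)$, whose pointwise enumeration $e$ has law $\mu$. The map $a\mapsto e$ extends to an affine embedding of $M$ into the direct integral $M_\mu$. If $T$ is simplicial, this embedding is onto. If $a$ is countable, $\Omega$ is standard.
\end{fact}

\begin{defn}
A \emph{decomposition} of $M$ is an isomorphism of $M$ with a direct integral of models of $T$. Its \emph{resolution} and its \emph{law} are those of the tuple of all elements of $M$. It is \emph{extremal} if the fibres are extremal models of $T$ and the law is a boundary measure on $\tS_M(T)$. We identify decompositions that have the same law.
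\end{defn}

For the non-degenerate fields of \cite{BIT}, having the same law means that the identity of $M$ comes from an isomorphism of fields, in the sense of \cite[Def.~12.9]{BIT}. So this is the notion of uniqueness used there.

\begin{remark}\label{r:law}
If $T$ has a separable language and the fibres are extremal, the law is automatically a boundary measure. Indeed, the law of a finite tuple is carried by the extreme points of a metrizable convex set. Hence the resolutions of finite tuples are rigid, and so is the whole resolution.

For non-separable languages the condition has to be imposed, and \cite[Lemma~12.15]{BIT} needs a separability assumption. Consider the one-point structures with nullary predicates $Q_\alpha$, $\alpha<\omega_1$, subject to $\sum|Q_\alpha|\leq1$. The standard basis vectors of $\ell^1(\omega_1)$ are extremal models. Their integral over $\omega_1$, with the countable--cocountable measure, is the non-extreme point $0$, and its law is a Dirac measure.
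\end{remark}

\begin{lemma}\label{l:enum}
Let $M$ be the direct integral of a field of extremal models of $T$. If the law of the pointwise enumeration $e$ is a boundary measure, then this decomposition is extremal.
\end{lemma}
\begin{proof}
Write its resolution as $\half(\Theta^++\Theta^-)$. By Lemma~\ref{l:rigid}, $\Theta^+$ and $\Theta^-$ agree on formulas with parameters from $e$. Given $\phi(x)$ and $\varepsilon>0$, choose $C$ such that $|\phi(x)-\phi(y)|\leq\varepsilon+Cd(x,y)$ in all structures. For a tuple $a$ in $M$ and a tuple $e'$ from $e$, we have almost everywhere
\[
|\Theta^+\phi(a)-\Theta^-\phi(a)|(\omega)\leq2\varepsilon+2Cd(a(\omega),e'(\omega)).
\]
The infimum of the last term over a suitable countable set of tuples $e'$ vanishes almost everywhere. So $\Theta^+=\Theta^-$, and Lemma~\ref{l:rigid} applies.
\end{proof}

Say that a pair $q,r\in\tC_M(T)$ \emph{admits gluing} if for all $a,a'\in M$ there is $c\in M$ with $q(d(c,a))=r(d(c,a'))=0$. A resolution $(p_b)$ of $p_M$ admits gluing if every pair $p_b,p_{\bar b}$ does.

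\begin{lemma}\label{l:abstract}
The laws of the extremal decompositions of $M$ are exactly the laws of the rigid resolutions of $p_M$ that admit gluing.
\end{lemma}
\begin{proof}
The resolution of an extremal decomposition is rigid by Lemma~\ref{l:rigid}, and sections can be glued along measurable sets. Conversely, let $(p_b)$ be rigid and admit gluing. Its law $\mu$ is a boundary measure, so we can form $M\preceq^\aff M_\mu$, with a pointwise enumeration made of elements of $M$. For each Baire set $A$, the functional $\phi\mapsto\int_A\phi\,d\mu$ is one of the $p_b$. Hence $M$ contains all simple sections, and $M=M_\mu$.
\end{proof}

If $M$ is a single point, so is $M_\mu$. Thus one-point models always have extremal decompositions.

\section{Normalized structures}\label{s:normal}

\subsection{Normalization}
Let $\Delta$ be the sentence $\sup_{x,y}d(x,y)$. For an atomic $\cL$-formula $\alpha(x)$ in $n$ variables and an integer $k\geq1$, put
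\[
\alpha_k(x)=\inf_y\bigl(\alpha(y)+k\,d(x,y)\bigr)-\inf_y\alpha(y),
\]
where tuples carry the sum metric. This formula is $k$-Lipschitz and has infimum $0$. Moreover, $\alpha_k+\inf\alpha\to\alpha$, uniformly in all $\cL$-structures.

Let $\cL^\natural$ be the relational signature consisting of $d$, with values in $[0,1]$, and of $k$-Lipschitz $n$-ary predicates $P_{\alpha,k}$, with values in $[0,nk]$. Every $\cL^\natural$-formula is Lipschitz. The theory $\Nor$ of \emph{normalized} structures says that $\Delta=1$ and that $\inf_xP(x)=0$ for every predicate $P$. If $M$ is an $\cL$-structure of diameter $D>0$, we define a normalized structure $M^\natural$ on the same set, with metric $d/D$ and $P_{\alpha,k}=\alpha_k/D$.

For an $\cL^\natural$-formula $\phi$, let $\phi^\flat$ be the $\cL$-formula obtained by replacing $P_{\alpha,k}$ with $\alpha_k$, and the constant $1$ with $\Delta$. By induction on formulas:
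\begin{itemize}
\item $(\phi^\flat)^M=D\phi^{M^\natural}$ if $D>0$, and $(\phi^\flat)^M=0$ if $M$ is a point;
\item every $\cL$-formula is a uniform limit of formulas $\phi^\flat+\sigma$, with $\sigma$ an $\cL$-sentence.
\end{itemize}
By the first point, $\nu(p)(\phi)=p(\phi^\flat)$ defines continuous linear maps
\[
\nu\colon\tC_x(T)\to\tC_x(\Nor),
\]
which commute with restriction of variables. If $t=\Th(M)$ and $D>0$, then $t^\natural=\nu(t)/D$ is the theory of $M^\natural$.

\begin{lemma}\label{l:pullback}\leavevmode
\begin{enumerate}
\item The map $p\mapsto(p|_0,\nu(p))$ is a bijection from $\tC_x(T)$ onto
\[
\{(t,v)\in\tC_0(T)\times\tC_x(\Nor):\nu(t)=v|_0\}.
\]
\item Let $t\in\tS_0(T)$ with $t(\Delta)>0$. Every model of $t^\natural$ is of the form $M^\natural$ with $M\models t$. A map between models of $t$ is an affine embedding if and only if it is one between their normalizations.
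\end{enumerate}
\end{lemma}
\begin{proof}
Injectivity in (i) follows from the density of the formulas $\phi^\flat+\sigma$. For surjectivity, we may assume that $t\in\tS_0(T)$. Let $D=t(\Delta)$. If $D=0$, then $v=0$ and any extension of $t$ will do. Otherwise, $\nu(\tS_x(t))/D$ is compact and convex, and contains the types realized in $M^\natural$ for any $M\models t$. It equals $\tS_x(t^\natural)$ by Fact~\ref{f:basic}\ref{i:hull}.

For (ii), let $K\models t^\natural$. By (i), $K\preceq^\aff N^\natural$ for some $N\models t$. The closed set $K\subseteq N$ passes the Tarski--Vaught test for the formulas $\phi^\flat+\sigma$, hence for all $\cL$-formulas. So it is the domain of some $M\preceq^\aff N$, and $M^\natural=K$. The last assertion follows from injectivity in (i).
\end{proof}

\subsection{The refinement property}
A \emph{splitting} of a normalized structure $M$ is an identification of its domain with a product $M_1\times M_2$, under which every predicate, $d$ included, has the form
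\[
P(a)=P_1(a_1)+P_2(a_2),\qquad\inf P_1=\inf P_2=0.
\]
Here $a_i$ is the projection of the tuple $a$ to $M_i$. Fixing the other coordinate, we see that $d_i$ is a complete metric and that $P_i$ has the Lipschitz constant prescribed for $P$.

Put $\lambda_i=\sup d_i$. For a formula $\phi$, define $\phi^M_i$ by evaluating $\phi$ in $M_i$, with $P$ read as $P_i$ and the constant $1$ as $\lambda_i$. Then $\phi^M(a)=\phi^M_1(a_1)+\phi^M_2(a_2)$. If $\lambda_i>0$, the predicates $P_i/\lambda_i$ make $M_i$ a normalized structure, and $\phi^M_i=\lambda_i\phi^{M_i}$. If $\lambda_i=0$, then $\phi^M_i=0$. In either case, $\phi\mapsto\phi^M_i(a_i)$ belongs to $\tC_x(\Nor)$.

\begin{lemma}\label{l:split}
Let $M,K,K'$ be normalized, let $0<\lambda<1$, and let $(f,f')\colon M\to\lambda K\oplus(1-\lambda)K'$ be an affine embedding with $f(M)$ dense in $K$. For every splitting $M=M_1\times M_2$, there is a splitting $K=K_1\times K_2$ for which $f$ is a product map $f_1\times f_2$.
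\end{lemma}
\begin{proof}
When evaluating formulas in $K$, we write $a$ for $f(a)$. We shall use the following observation: \emph{if a formula with parameters from $M$ is constant on $M$, then it is constant on $K$.} Indeed, its oscillation $\sup-\inf$ in $M$ is a proper convex combination of its oscillations in $K$ and $K'$.

Call a pair of points of $M$ an \emph{$i$-edge} if they differ at most in the coordinate $M_i$.

\emph{Step 1. If $(a,b)$ is a $1$-edge and $(c,e)$ is a $2$-edge, then every formula $\phi(u,v)$ with parameters from $K$ satisfies, in $K$,}
\begin{equation}\label{eq:mixed}
\phi(a,c)-\phi(b,c)-\phi(a,e)+\phi(b,e)=0.
\end{equation}
In $M$, this expression vanishes for all formulas and all parameters. By the observation, its value in $K$ does not depend on the parameters of the formula. Let $C$ be a Lipschitz constant for $\phi$, and consider the following formula in $u,v$, with two further parameters $y,y'$:
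\[
\psi(u,v)=\inf_w\Bigl(\phi(w,v)+C\bigl(d(w,u)+d(w,y)-d(w,y')\bigr)\Bigr).
\]
For $y=y'$ we have $\psi=\phi$. For $y=b$ and $y'=a$, the infima defining $\psi(a,v)$ and $\psi(b,v)$ are attained at $w=b$, so
\[
\psi(a,v)=\phi(b,v),\qquad\psi(b,v)=\phi(b,v)-Cd(a,b).
\]
Thus $\psi$ satisfies \eqref{eq:mixed} for the second choice of parameters, and therefore also for the first.

\emph{Step 2. Let $a=(a_1,a_2)$, $b=(e_1,a_2)$, $c=(a_1,e_2)$ and $e=(e_1,e_2)$ be points of $M$. Then every formula $\phi(w)$ with parameters from $K$ satisfies $\phi(a)-\phi(b)-\phi(c)+\phi(e)=0$ in $K$.}

The formula $d(w,b)+d(w,c)-d(w,a)-d(w,e)$ vanishes on $M$, so it has a constant value $\gamma$ on $K$. Let $C$ be a Lipschitz constant for $\phi$, and put
\[
\psi(u,v)=\inf_w\Bigl(\phi(w)+C\bigl(d(w,u)+d(w,v)-d(w,a)\bigr)\Bigr).
\]
Then $\psi(a,a)=\phi(a)$, $\psi(b,a)=\phi(b)$, $\psi(a,c)=\phi(c)$ and $\psi(b,c)=\phi(e)+C\gamma$. Step~1, for the edges $(a,b)$ and $(a,c)$, gives
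\[
\phi(a)-\phi(b)-\phi(c)+\phi(e)+C\gamma=0.
\]
Taking $\phi=0$ and $C=1$ shows that $\gamma=0$, as required.

\emph{Step 3.} For an $n$-ary predicate $P$, view $P^K\circ f$ as a function on $M_1^n\times M_2^n$. Its mixed difference in the $i$th entry of $M_1^n$ and the $j$th entry of $M_2^n$ vanishes, by Step~1 if $i\neq j$ and by Step~2 if $i=j$. Changing one entry at a time, we obtain
\[
P^K(fa)=P'_1(a_1)+P'_2(a_2)
\]
for some functions $P'_i$. As $K$ is normalized and $f(M)$ is dense, we can arrange that $\inf P'_i=0$. Then $d'_i$ is a pseudometric on $M_i$. Let $K_i$ be the completion of the associated metric space, and $f_i\colon M_i\to K_i$ the natural map. The map $f$ induces an isometry of $K_1\times K_2$, with the sum metric, onto $K$. Each $P'_i$ is Lipschitz for $d'_i$, so it extends to $K_i$. This gives the splitting.
\end{proof}

\begin{lemma}\label{l:product}
Let $h=h_1\times h_2\colon M_1\times M_2\to N_1\times N_2$ be an affine embedding between split normalized structures. Then $\phi^M_i=\phi^N_i\circ h_i$ for every formula $\phi$.
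\end{lemma}
\begin{proof}
Since $h$ is affine,
\[
\phi^M_1(a_1)-\phi^N_1(h_1a_1)=\phi^N_2(h_2a_2)-\phi^M_2(a_2)
\]
for all $a_1,a_2$. So both sides equal a constant $c(\phi)$, which is linear in $\phi$. The left side shows that $c(\sup_y\phi)\leq c(\phi)$, and the right side that $c(\sup_y\phi)\geq c(\phi)$. Hence quantifiers do not change $c$. In particular, $c(P)=c(\inf P)=0$ for atomic $P$, and $c(1)=c(\sup d)=c(d)=0$. By induction, $c=0$.
\end{proof}

\begin{prop}\label{p:Nor}
The theory $\Nor$ is simplicial.
\end{prop}
\begin{proof}
We check the refinement property. Leaving aside trivial cases and rescaling, suppose that
\[
\lambda_1q_1+\lambda_2q_2=\lambda r+(1-\lambda)r'
\]
are two proper convex combinations in $\tS_x(\Nor)$. Realize $q_i$ by $a_i$ in $M_i\models\Nor$, and let $a=(a_1,a_2)$ in $M=\lambda_1M_1\oplus\lambda_2M_2$. By Fact~\ref{f:basic}\ref{i:lift} and \ref{i:TV}, there is an affine embedding
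\[
h=(f,f')\colon M\to N=\lambda K\oplus(1-\lambda)K',
\]
where $K,K'$ are normalized, $f$ and $f'$ have dense images, $\tp(fa)=r$ and $\tp(f'a)=r'$.

Split $K$ and $K'$ by Lemma~\ref{l:split}. Then $N$ splits with $N_i=K_i\times K'_i$ and $\phi^N_i=\lambda\phi^K_i+(1-\lambda)\phi^{K'}_i$, and $h$ is a product map. Define $s_i,s'_i\in\tC_x(\Nor)$ by
\[
s_i(\phi)=\lambda\phi^K_i(f_ia_i),\qquad s'_i(\phi)=(1-\lambda)\phi^{K'}_i(f'_ia_i).
\]
Then $s_1+s_2=\lambda r$ and $s'_1+s'_2=(1-\lambda)r'$. By Lemma~\ref{l:product}, $s_i+s'_i=\lambda_iq_i$.
\end{proof}

\section{The centre of a structure}

Let $M\models T$ have diameter $D>0$ and theory $t$, and put $u_M=\nu(p_M)/D=p_{M^\natural}$. By Proposition~\ref{p:Nor}, $u_M$ and $t^\natural$ are points of simplices.

\begin{defn}
The \emph{centre} of $M$ is the probability algebra $Z(M)=Z(u_M)$. The centre of $t$ is $Z(t)=Z(t^\natural)$.
\end{defn}

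An $\cL^\natural$-formula $\phi(a)$ with parameters from $M$ is a function on $\tS_M(\Nor)$, and so defines an element $\val{\phi(a)}$ of $L^\infty(Z(M))$. These elements generate $Z(M)$. If $M\preceq^\aff N$, Fact~\ref{f:basic}\ref{i:marg} gives canonical inclusions $Z(t)\subseteq Z(M)\subseteq Z(N)$, compatible with $\val{\cdot}$. For $f\in L^\infty(Z(N))$,
\begin{equation}\label{eq:cond}
(f\cdot u_N)|_M=\E[f|Z(M)]\cdot u_M,\qquad(f\cdot u_N)|_0=\E[f|Z(t)]\cdot t^\natural.
\end{equation}

By Fact~\ref{f:Mmu}, applied to $\Nor$, the structure $M^\natural$ is a direct integral over a space with measure algebra $Z(M)$, and $\val{\phi(a)}$ is the value of $\phi(a)$ in the fibres. So for a finite partition $(z_i)$ in $Z(M)$ and points $a_i\in M$, there is a unique $c\in M$ with $z_i\val{d(c,a_i)}=0$ for all $i$. We denote it by $\sum z_ia_i$, and likewise for tuples. Then
\begin{equation}\label{eq:glue}
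\val{\phi(\textstyle\sum z_ia_i)}=\sum z_i\val{\phi(a_i)}.
\end{equation}
Choose $a_n,a'_n\in M$ whose distance in $M^\natural$ tends to $1$. Then $\val{d(a_n,a'_n)}\to1$ in $L^1$, and for every $z\in Z(M)$,
\begin{equation}\label{eq:recover}
z=\lim_n\val{d(za_n+\bar za'_n,\,a'_n)}\quad\text{in }L^1.
\end{equation}
The map $(a,a')\mapsto\val{d(a,a')}$ is Lipschitz into $L^1$, so $\fd(Z(M))\leq\fd(M)$.

\begin{lemma}\label{l:j}
Let $u_M=v+w$ in $\tC_M(\Nor)$. The pair $v,w$ admits gluing if and only if $v=z\cdot u_M$ for some $z\in Z(M)$. Consequently, a resolution $(p_b)_{b\in B}$ of $p_M$ admits gluing if and only if there is a Boolean homomorphism $j\colon B\to Z(M)$, necessarily unique, with
\begin{equation}\label{eq:j}
\nu(p_b)=D\,j(b)\cdot u_M\qquad(b\in B).
\end{equation}
\end{lemma}
\begin{proof}
If $v=z\cdot u_M$, the point $za+\bar za'$ glues $a$ and $a'$. Conversely, write $v=f\cdot u_M$ with $0\leq f\leq1$, and let $g=\min(f,1-f)$. Gluing and the triangle inequality give $\int g\val{d(a,a')}\,dm=0$ for all $a,a'$. Taking the pairs $(a_n,a'_n)$ shows that $g=0$, so $f$ is an indicator function.

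The second assertion follows, since $d^\flat=d$ and an additive unital map with values in indicator functions is a Boolean homomorphism.
\end{proof}

\section{Extremal decomposition of direct multiples}

\begin{theorem}\label{t:main}
Let $T$ be an affine theory, let $M\models T$, and let $\kappa\geq\fd(M)+\fd_T(\cL)$. Let $a=(a_i)_{i<\kappa}$ be dense in $M$, let $\mu$ be any boundary measure on $\tS_\kappa(T)$ with barycentre $\tp(a)$, and let $(M_\omega)_{\omega\in\Omega}$ be the field of Fact~\ref{f:Mmu}. Then there is an isomorphism over $M$,
\[
L^1(2^\kappa,M)\cong\int^\oplus_{\Omega\times2^\kappa}M_\omega\,d(\mu\otimes\beta)(\omega,\xi).
\]
It is an extremal decomposition of $L^1(2^\kappa,M)$, in which the tuple $a$ has law $\mu$. If $\kappa=\aleph_0$, the base is a standard probability space.
\end{theorem}
\begin{proof}
Call the left side $N_1$ and the right side $N_2$. The field defining $N_2$ is pulled back from $\Omega$, and its pointwise enumeration has law $\mu$. By Lemma~\ref{l:enum}, it gives an extremal decomposition of $N_2$. In both fields, the pointwise enumeration realizes $\tp(a)$ and does not depend on the coordinate $\xi\in2^\kappa$. Identifying it with $a$, we have $M\preceq^\aff N_k$ for $k=1,2$. If $M$ is a point, so are $N_1$ and $N_2$, and we are done. Assume that it is not.

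Let $N$ be either $N_1$ or $N_2$. Let $(p_b)$ be the resolution of its defining decomposition, and $j$ the homomorphism into $Z(N)$ given by Lemma~\ref{l:j}. A simple section that equals $a_i$ on the set $b_i$ is the point $\sum j(b_i)a_i$. Therefore
\[
N^\circ=\Bigl\{\sum z_ic_i:c_i\in M,\ (z_i)\text{ a finite partition in }Z(N)\Bigr\}
\]
is dense in $N$.

The measure algebra of the base has density character at most $\kappa$, because $\tS_\kappa(T)$ has weight at most $\kappa$. Hence $\fd(Z(N))\leq\fd(N)\leq\kappa$. If $b\in B_\kappa$ is an event depending only on $\xi$, then $p_b|_M=\beta(b)p_M$. By \eqref{eq:cond} and \eqref{eq:j}, this says that $\E[j(b)|Z(M)]=\beta(b)$. So $j(B_\kappa)$ is a copy of $B_\kappa$ independent of $Z(M)$. By Lemma~\ref{l:homog}, the extension $Z(M)\subseteq Z(N)$ is $\kappa$-homogeneous.

Fact~\ref{f:Maharam} now provides an isomorphism $\theta\colon Z(N_1)\to Z(N_2)$ over $Z(M)$. Let $\phi$ be an $\cL^\natural$-formula, $(z_i)$ a finite partition in $Z(N_1)$, and $c_i$ tuples in $M$. The functions $\val{\phi(c_i)}$ are $Z(M)$-measurable, so \eqref{eq:glue} yields
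\[
\phi^{N_1^\natural}\Bigl(\sum z_ic_i\Bigr)=\sum\int_{z_i}\val{\phi(c_i)}\,dm=\sum\int_{\theta z_i}\val{\phi(c_i)}\,dm=\phi^{N_2^\natural}\Bigl(\sum(\theta z_i)c_i\Bigr).
\]
Every finite tuple in $N_1^\circ$ has this form, after refining partitions. Thus $\sum z_ic_i\mapsto\sum(\theta z_i)c_i$ is a well-defined isometry of $N_1^\circ$ onto $N_2^\circ$. It extends to an isomorphism $N_1^\natural\to N_2^\natural$ that fixes $M$. Since $N_1$ and $N_2$ are both models of $\Th(M)$, it is an isomorphism of $\cL$-structures, by Lemma~\ref{l:pullback}.
\end{proof}

\section{Decomposable models}

We now ask when $M$ itself decomposes. Again, $T$ is arbitrary, and $M\models T$ has diameter $D>0$ and theory $t$.

\begin{defn}
A \emph{frame} of $M$ over a probability algebra $B$ consists of a rigid resolution $(t_b)_{b\in B}$ of $t$ in $\tS_0(T)$ and a Boolean homomorphism $j\colon B\to Z(M)$, such that:
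\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\nu(t_b)=D\,\E[j(b)|Z(t)]\cdot t^\natural$ for every $b\in B$;
\item\label{F2} $j(B)$ and $Z(t)$ together generate $Z(M)$.
\end{enumerate}
\end{defn}

This notion involves $M$ only through $t$ and the inclusion $Z(t)\subseteq Z(M)$.

\begin{theorem}\label{t:frames}
The model $M$ has an extremal decomposition if and only if it has a frame. More precisely, the equations
\begin{equation}\label{eq:frame}
p_b|_0=t_b,\qquad\nu(p_b)=D\,j(b)\cdot u_M
\end{equation}
define a bijection between the frames over $B$ and the rigid resolutions of $p_M$ over $B$ that admit gluing.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:abstract}, it suffices to prove the second assertion. Let $(t_b)$ be any resolution of $t$, and $j$ a homomorphism satisfying \ref{F1}. By \eqref{eq:cond} and Lemma~\ref{l:pullback}, the equations \eqref{eq:frame} have a unique solution $p_b\in\tC_M(T)$. By uniqueness, $(p_b)$ is additive and $p_1=p_M$. By Lemma~\ref{l:j}, the resolutions obtained in this way are exactly those that admit gluing. It remains to show that $(p_b)$ is rigid if and only if $(t_b)$ is rigid and \ref{F2} holds.

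Suppose that $(p_b)$ is rigid. Then so is $(t_b)$, by Lemma~\ref{l:rigid} and Fact~\ref{f:basic}\ref{i:marg}. Let $A$ be the subalgebra generated by $j(B)$ and $Z(t)$. Take $z\in Z(M)$ and put $h=z-\E[z|A]$. Then $|h|\leq1$, and $\E[hj(b)|Z(t)]=0$ for all $b$. So Lemma~\ref{l:pullback} provides two resolutions $(p^\pm_b)$ with
\[
p_b^\pm|_0=t_b,\qquad\nu(p_b^\pm)=D\,(1\pm h)j(b)\cdot u_M.
\]
Their average is $(p_b)$. Hence $h=0$ and $z\in A$, which proves \ref{F2}.

Conversely, suppose that we have a frame, and that $p_b=\half(q_b+r_b)$ for two resolutions over $B$. As $(t_b)$ is rigid, $q_b|_0=t_b$. By Fact~\ref{f:RN}, $\nu(q_b)=Df_b\cdot u_M$ with $0\leq f_b\leq2j(b)$. Let $f=f_1$. Since $f=f_b+f_{\bar b}$, we have $f_b=fj(b)$. Restricting to sentences gives
\[
\E[fj(b)|Z(t)]=\E[j(b)|Z(t)]\qquad(b\in B).
\]
Thus $f-1$ is orthogonal to all products $j(b)z$ with $z\in Z(t)$, and $f=1$ by \ref{F2}. So $q_b$ solves \eqref{eq:frame}, and $q_b=p_b$.
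\end{proof}

An \emph{independent complement} of $Z(t)$ is a subalgebra of $Z(M)$ that is independent of $Z(t)$ and generates $Z(M)$ together with it.

\begin{cor}\label{c:complete}
Suppose that $t$ is an extreme point of $\tS_0(T)$, for example that $T$ is complete. Then $M$ has an extremal decomposition if and only if $Z(t)$ has an independent complement in $Z(M)$. Moreover, $M$ is extremal if and only if $Z(M)=Z(t)$.
\end{cor}
\begin{proof}
The only resolution of $t$ over $B$ is $t_b=m(b)t$, and it is rigid. So \ref{F1} says that $j$ preserves the measure and has image independent of $Z(t)$. For the last assertion, take $B=\{0,1\}$.
\end{proof}

\begin{cor}\label{c:saturated}
Let $T$ be arbitrary. If $Z(t)\subseteq Z(M)$ is $\kappa$-homogeneous for some $\kappa\geq\fd_T(\cL)$, then $M$ has an extremal decomposition. This applies to every affinely saturated model of density character greater than $\fd_T(\cL)$.
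\end{cor}
\begin{proof}
Take $M'\models t$ with $\fd(M')\leq\kappa$, and let $N=L^1(2^\kappa,M')$. By Theorems~\ref{t:main} and \ref{t:frames}, $N$ has a frame. We saw that $Z(N)$ has density character at most $\kappa$ and contains a copy of $B_\kappa$ independent of $Z(M')\supseteq Z(t)$. So $Z(N)\cong Z(M)$ over $Z(t)$, by Lemma~\ref{l:homog} and Fact~\ref{f:Maharam}. This isomorphism carries the frame to $M$.

Now let $M$ be affinely saturated, with $\kappa=\fd(M)>\fd_T(\cL)$. Then $\fd(Z(M))\leq\kappa$. Each element of $Z(M)$ depends on countably many parameters. So if $\kappa$-homogeneity fails, there are $z\neq0$ and $M_0\preceq^\aff M$ with $\fd(M_0)<\kappa$ and $Z(M)|z\subseteq Z(M_0)$. By saturation \cite[\S6]{BIT}, $\half M_0\oplus\half M_0$ embeds affinely in $M$ over the diagonal copy of $M_0$. By Lemma~\ref{l:j} and \eqref{eq:cond}, its first summand gives $w\in Z(M)$ with $\E[w|Z(M_0)]=\half$. But then $wz=\E[wz|Z(M_0)]=\half z$, which is absurd.
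\end{proof}

\section{Characterizations of simplicial theories}\label{s:converse}

\begin{theorem}\label{t:unique}
An affine theory $T$ is simplicial if and only if each of its models has at most one extremal decomposition. If $T$ has a separable language, it suffices to consider separable models.
\end{theorem}
\begin{proof}
If $T$ is simplicial, $p_M$ is represented by only one boundary measure. Otherwise, let $\mu_1\neq\mu_2$ be boundary measures on some $\tS_n(T)$ with a common barycentre. Realize it by a tuple $c$ in a model $M$ with $\fd(M)\leq\kappa=\fd_T(\cL)$, and extend $c$ to a dense tuple $a$ of length $\kappa$. By Fact~\ref{f:basic}\ref{i:lift}, $\mu_i$ lifts to a measure on $\tS_\kappa(T)$ with barycentre $\tp(a)$. A boundary measure dominating this lift still has marginal $\mu_i$, by maximality of $\mu_i$. So Theorem~\ref{t:main} gives two extremal decompositions of $L^1(2^\kappa,M)$, in which $c$ has laws $\mu_1$ and $\mu_2$.
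\end{proof}

For existence, we need to enlarge one part of the centre while leaving the rest unchanged.

\begin{lemma}\label{l:inflate}
Let $M$ have at least two points, let $z\in Z(M)\setminus\{0,1\}$, and let $\kappa\geq1$ be a cardinal. There is $N\succeq^\aff M$ with $\fd(N)\leq\fd(M)+\kappa$ such that:
\begin{enumerate}
\item $Z(N)|\bar z=Z(M)|\bar z$;
\item there are pairwise orthogonal $r_i\in L^\infty(Z(N))$, $i<\kappa$, with $|r_i|=z$ and $\E[r_i|Z(M)]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cutting the direct integral $M^\natural$ along $z$, write $M^\natural=\lambda M_1\oplus(1-\lambda)M_2$, where $\lambda=m(z)$. By Lemma~\ref{l:pullback}, there is $N\succeq^\aff M$ with
\[
N^\natural=\lambda L^1(2^\kappa,M_1)\oplus(1-\lambda)M_2.
\]
This is a direct integral of normalized structures over $2^\kappa\sqcup\{*\}$. The first part of Lemma~\ref{l:j} gives a measure-preserving homomorphism $j$ from the measure algebra of this space to $Z(N)$. By \eqref{eq:cond}, $\E[j(b)|Z(M)]=\beta(b)z$ for $b\subseteq2^\kappa$. In particular $j(2^\kappa)=z$, and the functions $r_i=2j(\{\xi:\xi_i=0\})-z$ satisfy (ii).

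For (i), let $w\in Z(N)|\bar z$ and $a,a'\in M$. The point $wa+\bar wa'$ has the same component in $L^1(2^\kappa,M_1)$ as $a'$, so it lies in $M$. Applying \eqref{eq:recover} in $N$, with $a_n,a'_n\in M$, we get $w\in Z(M)$.
\end{proof}

\begin{theorem}\label{t:converse}
A non-degenerate affine theory $T$ is simplicial if and only if each of its models has an extremal decomposition. If $T$ has a separable language, it suffices to consider separable models.
\end{theorem}
\begin{proof}
One direction is Fact~\ref{f:Mmu}. For the other, assume that every model of $T$ has a frame. By non-degeneracy and compactness, $\Delta$ is bounded away from $0$ on $\tS_0(T)$. This has two consequences. First, $X=\{t\in\tC_0(T):t(\Delta)=1\}$ is a compact convex base of $\tC_0(T)$, and $\nu(X)\subseteq\tS_0(\Nor)$. Second, in any frame we have $m(j(b))=t_b(\Delta)/D$ by \ref{F1}, so $j$ is bi-Lipschitz. In particular, $j$ is injective and $j(B)$ is closed.

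We shall prove that:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\nu([0,t])=[0,\nu(t)]$ for every $t\in\tC_0(T)$;
\item\label{b} $\nu$ is injective on $\tC_0(T)$.
\end{enumerate}
This suffices. Indeed, by \ref{b} and Lemma~\ref{l:pullback}, $\nu$ is then an isomorphism of $\tC_x(T)$ onto the cone $\{v\in\tC_x(\Nor):v|_0\in\nu(\tC_0(T))\}$. By \ref{a}, this cone is downward closed in $\tC_x(\Nor)$, so it inherits the refinement property.

\emph{Claim. If $t,t'\in X$ have the same image $s$ under $\nu$, and $s$ is extreme in $\tS_0(\Nor)$, then $t=t'$.}

Let $t''$ be the completion of $T$ proportional to $t+t'$. Let $M$ be an extremal model of the complete theory $t''$, with $\fd(M)\leq\fd_T(\cL)$. By Lemma~\ref{l:pullback}, $u_M$ is extreme in $\tS_M(s)$, which is a face of $\tS_M(\Nor)$. So $Z(M)=\{0,1\}$. A frame of $M$, relative to $T$, must then have $B=\{0,1\}$, and rigidity says that $t''$ is extreme in $\tS_0(T)$. Hence $t$ and $t'$ are proportional, and thus equal.

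\emph{Proof of \ref{a}.} We may assume that $t\in\tS_0(T)$. The set $\nu([0,t])$ is compact and convex. By Fact~\ref{f:RN}, it is enough to show that it contains $z\cdot\nu(t)$ for each $z\in Z(t)\setminus\{0,1\}$. Take $M\models t$ and an infinite cardinal $\tau\geq|Z(M)|$. Let $N$ be given by Lemma~\ref{l:inflate} for $\kappa=\tau^+$, and let $((t_b),j)$ be a frame of $N$.

Let $y$ be the least element of $j(B)$ above $\bar z$. By minimality, $w\mapsto w\bar z$ is injective on $j(B)|y$. Its values lie in $Z(N)|\bar z\subseteq Z(M)$, so $j(B)|y$ has at most $\tau$ elements. By \ref{F2}, the Hilbert space $H=yL^2(Z(N))$ has density character at most $\tau$. By Bessel's inequality, some $r_i$ is orthogonal to $H$. Since $yr_i\in H$, we get $m(yz)=\langle r_i,yr_i\rangle=0$. Therefore $y=\bar z$, and $z=j(b)$ for some $b$. By \ref{F1}, $z\cdot\nu(t)=\nu(t_b)$, as required.

\emph{Proof of \ref{b}.} Let $Y=\{(t,t')\in X^2:\nu(t)=\nu(t')\}$. By Krein--Milman, it is enough to show that each extreme point $(t,t')$ of $Y$ lies on the diagonal. Let $s=\nu(t)$, and suppose that $s=s_1+s_2$ in $\tC_0(\Nor)$. By \ref{a}, we can write $t=t_1+t_2$ and $t'=t'_1+t'_2$ with $\nu(t_i)=\nu(t'_i)=s_i$. As $(t,t')$ is extreme, each $(t_i,t'_i)$ is a multiple of it. So each $s_i$ is a multiple of $s$. Hence $s$ is extreme, and the Claim applies.

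\emph{The separable case.} Suppose now that $T$ has a separable language, and assume only that its separable models have frames. The Claim still holds, and we prove \ref{a} and \ref{b} again.

Let $t$ be extreme in $\tS_0(T)$. We show that $Z(t)=\{0,1\}$. Otherwise, pick a non-trivial $z\in Z(t)$ and a separable extremal model $M\models t$, so that $Z(M)=Z(t)$. Let $N$ be given by Lemma~\ref{l:inflate} for $\kappa=1$. If $w\in Z(N)$ is independent of $Z(t)$, then $w\bar z=\E[w\bar z|Z(t)]=m(w)\bar z$, so $w\in\{0,1\}$. As $Z(N)\neq Z(t)$, there is no independent complement. This contradicts Corollary~\ref{c:complete}.

Thus $\nu$ maps the extreme points of $X$ to extreme points of $\tS_0(\Nor)$, and does so injectively by the Claim. As $X$ is metrizable, each $t\in X$ is the barycentre of a measure $\rho$ carried by a $\sigma$-compact set of extreme points. Then $\nu_*\rho$ is also carried by such a set, so it is the boundary measure of $\nu(t)$. By injectivity, $\nu_*\rho$ determines $\rho$, which gives \ref{b}. For $0\leq f\leq1$, we have $f\cdot\nu(t)=\nu\bigl(\int f(\nu x)\,x\,d\rho(x)\bigr)$, which gives \ref{a}.
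\end{proof}

\section{Examples}\label{s:examples}

The first two examples show that the bound on $\kappa$ in Theorem~\ref{t:main} is optimal.

\begin{example}
Let $T$ be the theory of probability algebras with a named event of measure $1/2$. Its models are the pairs $(A_1,A_2)$ of probability algebras, obtained by conditioning on the event and on its complement. Its only extremal model is the one with four elements \cite[Ex.~25.2]{BIT}, and direct integrals of this model are the pairs $(A,A)$. So $(A_1,A_2)$ decomposes if and only if $A_1\cong A_2$.

Let $M=(B_\kappa,\{0,1\})$ and $A=\MALG(\Omega)$. Then $L^1(\Omega,M)=(A\otimes B_\kappa,A)$, which decomposes only if $A\cong A\otimes B_\kappa$. Here the language is countable, and $\fd(A)$ must be at least $\kappa=\fd(M)$.
\end{example}

\begin{example}
Expand the theory of probability algebras by a nullary predicate for each element of $C(2^\kappa)$, with axioms saying that these predicates form a state. Then $\fd_T(\cL)=\kappa$. The theory of probability algebras is complete \cite[Thm.~25.1]{BIT}, so $\tS_0(T)$ is the simplex of Radon probability measures on $2^\kappa$. Let $M$ be the two-element algebra with the state $\beta$.

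In an extremal decomposition of $L^1(\Omega,M)$, the theories of the fibres are distributed according to the unique boundary measure representing $\beta$. So the measure algebra of the base contains $B_\kappa$. By gluing the constants $0$ and $1$, it embeds isometrically in $L^1(\Omega,M)=\MALG(\Omega)$. Here $M$ is finite, and $\fd(\MALG(\Omega))$ must be at least $\fd_T(\cL)$.
\end{example}

\begin{example}
Non-degeneracy cannot be dropped from Theorem~\ref{t:converse}. The theory of one-point structures with two $[0,1]$-valued predicates is not simplicial, since its type spaces are squares \cite[Ex.~26.2]{BIT}. All its models have extremal decompositions, because they are points.
\end{example}

\end{document}
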